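\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tree}{\mathbb{T}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\haar}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{The sharp moment condition for the nonamenable Poisson zoo}
\author{Claude}
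\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Poisson zoo on a transitive graph $G$, every vertex receives a Poisson($\lambda$) number of independent finite connected sets $H$ with law $\nu$. Pete and Rokob asked whether, on every nonamenable unimodular $G$, the condition $\E_\nu|H|^2=\infty$ makes the union percolate for all $\lambda>0$. They proved this for free products, and for random walk traces. We show that the answer is negative, and we find both the correct moment condition and the correct class of graphs. Let $m_2^R=\E_\nu[|H|^2;\,|H|\le R]$.
\begin{enumerate}
\item On every nonamenable unimodular transitive graph, every $\nu$ with $\int_2^\infty \frac{\log^+ m_2^R}{R\log^2R}\,dR=\infty$ percolates for all $\lambda>0$. In particular, $\E_\nu|H|^{2-\veps}=\infty$ suffices.
\item For every volume distribution for which the integral converges, vertical segments in $\tree_3\times\Z$ have a subcritical phase.
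\item The graphs on which $\E_\nu|H|^2=\infty$ always suffices are characterized by a product set inequality. They include all nonamenable unimodular hyperbolic graphs and all Cayley graphs of acylindrically hyperbolic groups.
\end{enumerate}

\noindent\textsc{Keywords:} Poisson zoo, Boolean model, nonamenable groups, sprinkling, product sets

\smallskip
\noindent\textsc{AMS MSC 2020:} 60K35, 82B43, 20F67
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Results and questions}

Let $G=(V,E)$ be an infinite, connected, locally finite graph with an origin $o$, and let $\Gamma\le\Aut(G)$ be transitive and unimodular. The main example is a finitely generated group acting on its Cayley graph. A \textbf{lattice animal} is a finite, nonempty, connected subset of $V$. Let $\nu$ be a probability measure on the animals containing $o$, invariant under the stabilizer $\Gamma_o$, and let $\nu_x$ be its translate to $x$. In the \textbf{Poisson zoo} of R\'ath and Rokob \cite{RR}, each vertex $x$ independently receives a Poisson($\lambda$) number of independent samples of $\nu_x$. Their union is denoted by $\cS^\lambda_\nu$, and
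\[
\lambda_c(G,\nu):=\inf\big\{\lambda>0:\ \P(\cS_\nu^\lambda\text{ has an infinite connected component})>0\big\}.
\]
Write $m_k:=\E_\nu|H|^k$ and $m_2^R:=\E_\nu[|H|^2;\,|H|\le R]$. If $m_1=\infty$, then $\cS_\nu^\lambda=V$, while $m_2<\infty$ implies $\lambda_c>0$; see \cite{RR} and \cite[Lemma 2.14]{PR}.

For nonamenable $G$, Pete and Rokob proved that $m_2=\infty$ implies $\lambda_c=0$ in two cases: when the animals are worms, that is, random walk traces \cite[Theorem 1.1]{PR}, and when $G$ is a free product \cite[Theorem 1.2]{PR}. They asked if the same holds for all animals on all nonamenable unimodular graphs \cite[Question 1.3]{PR}. Our first two theorems show that the exponent $2$ is right in this generality, but that the second moment has to diverge at a definite rate. Put $R_k:=2^{2^k}$, and consider the condition
\begin{equation}\label{e.B}
\sum_{k\ge1}2^{-k}\log^+ m_2^{R_k}=\infty,
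\qquad\text{equivalently}\qquad
\int_2^\infty\frac{\log^+ m_2^R}{R\log^2R}\,dR=\infty .
\end{equation}

\begin{theorem}[General animals on any nonamenable graph]\label{t.main}
If $G$ is any nonamenable unimodular transitive graph and $\nu$ is any lattice animal measure satisfying \eqref{e.B}, then $\lambda_c(G,\nu)=0$.
\end{theorem}

Condition \eqref{e.B} holds whenever $\E_\nu|H|^{2-\veps}=\infty$ for some $\veps\in(0,1)$; see \eqref{e.moments}. If $m_2^R\asymp R^{1/(\log\log R)^a}$ with $a>0$, then it holds exactly for $a\le1$.

\begin{theorem}[The condition is optimal]\label{t.segments}
Let $G=G_0\times\Z$, where $G_0$ is a connected, locally finite, transitive graph. Let $\nu$ be the law of a segment parallel to $\Z$, with a random number of vertices, placed uniformly among the positions that contain $o$. If \eqref{e.B} fails, then $\lambda_c(G,\nu)>0$.
\end{theorem}

Thus \emph{a volume distribution forces $\lambda_c=0$ on all nonamenable unimodular transitive graphs if and only if it satisfies \eqref{e.B}}. In particular, segments with $\nu(|H|=n)\asymp n^{-3}$ in the Cayley graph $\tree_3\times\Z$ answer the question of Pete and Rokob in the negative.

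The second moment fails here because two long segments that touch typically do so at many places, so a segment has far fewer neighbours than size-biasing suggests. This turns out to be the only obstruction. Let $\haar$ be the Haar measure on the closure of $\Gamma$, with stabilizers of measure $1$. For finite $A,B\subset V$, put
\[
\cN_r(A,B):=\haar\{g:\ \dist(A,gB)\le r\}.
\]
For a group acting on its Cayley graph, this is the size of the product set $A\,\ball(o,r)B^{-1}$, where $\ball(o,r)$ is the ball of radius $r$.

\begin{theorem}[Where the second moment decides]\label{t.char}
For a nonamenable $G$ with a transitive unimodular $\Gamma$, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] Every $\Gamma_o$-invariant lattice animal measure with $m_2=\infty$ has $\lambda_c=0$.
\item[\textup{(b)}] There are $r<\infty$ and $c>0$ such that $\cN_r(A,A)\ge c|A|^2$ for every lattice animal $A$.
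\end{enumerate}
\end{theorem}

\begin{theorem}[General animals in negative curvature]\label{t.hyp}
Let $G$ be nonamenable, and let $\Gamma$ be transitive and unimodular. In each of the following cases, every lattice animal measure satisfies $\lambda_c=0$ if and only if $m_2=\infty$:
\begin{enumerate}
\item[\textup{(i)}] $\Gamma$ is an acylindrically hyperbolic group and $G$ is a Cayley graph of $\Gamma$;
\item[\textup{(ii)}] $G$ is Gromov hyperbolic;
\item[\textup{(iii)}] $G$ has a cut vertex.
\end{enumerate}
\end{theorem}

Case (iii) recovers \cite[Theorem 1.2]{PR}. Case (i) covers, with arbitrary finite generating sets, the non-elementary relatively hyperbolic groups, most mapping class groups, and $\mathrm{Out}(F_n)$ for $n\ge2$; see \cite{Osin}. In the other direction, the second moment criterion can fail even for the Boolean model.

\begin{corollary}[Balls]\label{c.balls}
Let $G$ be a Cayley graph with growth rate $\mathrm{gr}:=\lim_n|\ball(o,n)|^{1/n}$. Suppose that $|\ball(o,n)|/\mathrm{gr}^n$ is unbounded, as it is for $\tree_3\times\tree_3$. Then there is a measure $\nu$ supported on balls with $m_2=\infty$ and $\lambda_c>0$.
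\end{corollary}

When $m_2=\infty$ but both \eqref{e.B} and (b) fail, the volume distribution need not determine whether $\lambda_c=0$: the shapes matter, as worms and segments show. We do not give a criterion for an individual $\nu$ in that range. Theorem~\ref{t.char} also raises a purely geometric problem.

\begin{question}
Which finitely generated groups, besides the acylindrically hyperbolic ones, satisfy condition \textup{(b)} of Theorem~\ref{t.char}?
\end{question}

\subsection{Further related works}

Overlaps between large animals are also what makes $m_1<\infty$ sufficient for a subcritical phase in Gou\'er\'e's theorem \cite{Gou} on Euclidean balls. For zoos with finite second moment on regular trees, Betz, Drewitz, Klippel and M\"onch \cite{BDKM} recently proved that the percolation and susceptibility thresholds coincide.

Several ingredients below have precedents. Truncation, size-biasing and sprinkling with the roots of animals are used as in \cite{PR}. Conditioning on a cluster to get an inequality that is quadratic in the susceptibility goes back to Aizenman and Newman \cite{AN}. Exchanging parts of two configurations along an exploration, as in Lemma~\ref{l.merge}, is a device used by Gladkov and Zimin \cite{GZ}. Condition \eqref{e.B} is the de Bruijn--Erd\H{o}s condition \cite{dBE} for nearly subadditive sequences, and this is how it enters Section~\ref{s.segments}.

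The proof of Proposition~\ref{p.product} is in the spirit of the supporting hyperplane theorems of Hutchcroft \cite{Hut} and of Choi and Seo \cite{CS}, and of the separators of Fujiwara and Sela \cite{FS}. See \cite{DS} for related product set estimates.

\subsection{Structure of the paper}

Section~\ref{s.prelim} contains the preliminaries and the proof strategy. Section~\ref{s.layers} compares one zoo with a sequence of independent zoos. Theorem~\ref{t.main} is proved in Section~\ref{s.moments} and Theorem~\ref{t.segments} in Section~\ref{s.segments}. The remaining results are proved in Section~\ref{s.char}.

\section{Preliminaries}\label{s.prelim}

\subsection{Unimodularity, spectral radius, trace}

For background on this subsection, see \cite[Chapters 6 and 8]{LP}. Unimodularity means that the \textbf{mass transport principle} (MTP) $\sum_yf(o,y)=\sum_yf(y,o)$ holds for every diagonally $\Gamma$-invariant $f\ge0$. Passing to the closure of $\Gamma$ does not change the orbits of finite tuples of vertices, so we assume that $\Gamma$ is closed. Then $\haar$ is invariant on both sides, and $\haar\{g:gx=y\}=1$ for all $x,y\in V$. Consequently, for nonempty finite $A,B$ and $g,g'\in\Gamma$,
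\begin{equation}\label{e.Ntrivial}
\cN_r(gA,g'B)=\cN_r(A,B),\qquad |A|\le\cN_r(A,B)\le|\ball(o,r)|\,|A|\,|B|.
\end{equation}

Let $P$ be the transition operator of simple random walk, and let $\|\cdot\|$ be the operator norm on $\ell^2(V)$. The graph is nonamenable if and only if the \textbf{spectral radius} $\rho:=\|P\|$ is less than $1$.

For a bounded $\Gamma$-invariant operator $X$, put $\tr X:=X(o,o)$ and $\|X\|_2^2:=\tr(XX^*)=\sum_yX(o,y)^2$. The MTP gives $\tr(XY)=\tr(YX)$. Hence $\|X\|_2=\|X^*\|_2$, and
\begin{equation}\label{e.HS}
\|XYZ\|_2\le\|X\|\,\|Y\|_2\,\|Z\|.
\end{equation}
We will also use that a nonnegative kernel whose row and column sums are at most $a$ has operator norm at most $a$.

\subsection{Point processes of animals}

An \textbf{intensity} is a $\Gamma$-invariant measure $\mu$ on the countable set of animals with $\mu\{H:o\in H\}<\infty$. Assume $m_1<\infty$. After forgetting the roots, the zoo is a Poisson process with intensity $\lambda\bar\nu$, where $\bar\nu(H):=\sum_{x\in H}\nu_x(H)$. Let $\bar\nu^R$ be the restriction of $\bar\nu$ to $\{|H|\le R\}$. The MTP gives the size-biasing identities \cite[Lemma 3.2]{PR}
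\begin{equation}\label{e.bias}
\sum_{H\ni o}\bar\nu(H)=m_1,\qquad \sum_{H\ni o}|H|\,\bar\nu^R(H)=m_2^R .
\end{equation}
Let $\beta_r$ be the counting measure on the animals with at most $r+1$ vertices.

A \textbf{chain} is a finite sequence of animals in which consecutive terms intersect. For a configuration $\omega$ of animals and $A\subset V$, let $K_\omega(A)$ be the union of $A$ and all chains in $\omega$ whose first term meets $A$. We write $A\leftrightarrow B$ if $K_\omega(A)$ meets $B$. For $\omega$ Poisson with intensity $\mu$, the \textbf{susceptibility} is $\chi(\mu):=\E|K_\omega(o)|$. Distinct animals are present independently, so the BK inequality \cite{BK} applies: the probability that several increasing events occur with disjoint finite witnesses is at most the product of their probabilities.

\begin{lemma}[Sprinkling and sharpness]\label{l.reduce}
Let $m_1<\infty$, $\lambda_c(G,\nu)>0$ and $r\ge1$. There is an $\veps\in(0,1/m_1]$ such that
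\[
\mu_R:=\veps\,(\bar\nu^R+\beta_r)
\]
satisfies $\chi(8\mu_R)<\infty$ for every finite $R$.
\end{lemma}

\begin{proof}
Fix $0<\lambda<\lambda_c$, and split the zoo into two independent zoos at level $\lambda/2$. Let $D:=\beta_r\{H:o\in H\}$. Give each animal of the second zoo that is rooted at $x$ an independent uniform label, chosen from the $D$ sets $H\ni x$ in the support of $\beta_r$. Call $H$ \emph{filled} if every $x\in H$ is the root of an animal labelled $H$. Different sets are filled independently, each with probability at least $p:=(1-e^{-\lambda/(2D)})^{r+1}$, and filled sets lie in $\cS_\nu^\lambda$. Choose $\veps\le1/m_1$ with $24\veps\le\min\{p,\lambda/2\}$. Then $\cS_\nu^\lambda$ dominates the union of a Poisson process of intensity $24\mu_R$, so that union has no infinite component.

We now use the following theorem \cite{AV}: in Bernoulli site percolation on a connected, locally finite, quasi-transitive graph, the expected cluster size is finite below the critical probability. The measure $8\mu_R$ is supported on finitely many $\Gamma$-orbits. Let $\theta$ be its least positive value, and round its values up to multiples of $\theta$. This gives an intensity $\mu'$ with $8\mu_R\le\mu'\le16\mu_R$. Form a graph with $\mu'(H)/\theta$ vertices for each animal $H$, two vertices being adjacent when their animals intersect. This graph is connected, locally finite and quasi-transitive. Site percolation on it with parameter $1-e^{-t\theta}$ produces the support of a Poisson process of intensity $t\mu'$. There is no infinite cluster at $t=3/2$, so the expected cluster size at $t=1$ is finite. As the animals have bounded size, $\chi(8\mu_R)\le\chi(\mu')<\infty$.
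\end{proof}

\subsection{Proof strategy}

An exploration of a cluster has to keep track of the animals that it has already used. We avoid this by showing that the whole configuration may be resampled after each step, at the cost of a factor $4$ per step. It is then enough to make the resampled process grow faster than $4^n$ in expectation.

For Theorem~\ref{t.main}, every second step is a sprinkled random walk piece. These steps are expensive, but by nonamenability they spread the process out. Once in every $2^{k+1}$ steps we use animals of volume at most $R_k$, and gain a factor of order $m_2^{R_k}$. Two such steps are far enough apart for the spectral radius to control their overlaps. Condition \eqref{e.B} says that the gains exceed any fixed cost per step.

\section{Comparison with independent layers}\label{s.layers}

Given independent Poisson processes $\omega_1,\dots,\omega_n$, called \textbf{layers}, with intensities $\mu_1,\dots,\mu_n$, define
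\[
\chi(\mu_1,\dots,\mu_n):=\E\big|K_{\omega_n}\circ\dots\circ K_{\omega_1}(\{o\})\big|.
\]
This is increasing in each $\mu_i$. We write $\chi^{[n]}(\mu)$ when all $n$ intensities equal $\mu$.

\begin{lemma}[Merging two layers]\label{l.merge}
Suppose that $\chi(\mu_i)<\infty$ for all $i$, that $\mu_j=\mu_{j+1}=\mu$, and that $\delta\in(0,1]$. Then
\[
\chi\big(\mu_1,\dots,\mu_{j-1},(1+\delta)\mu,\mu_{j+2},\dots,\mu_n\big)\ge\delta\,\chi(\mu_1,\dots,\mu_n).
\]
\end{lemma}

\begin{proof}
Let $\omega,\omega'$ be independent with intensity $\mu$. We claim that, for finite $A$ and arbitrary $B$,
\begin{equation}\label{e.merge}
\P_{(1+\delta)\mu}(A\leftrightarrow B)\ge\delta\,\P\big(K_{\omega'}(K_\omega(A))\cap B\neq\emptyset\big).
\end{equation}
The set $K:=K_\omega(A)$ is almost surely finite, and the event $\{K=S\}$ depends only on the animals of $\omega$ that meet $S$. Hence, exchanging the animals that avoid $K$ between $\omega$ and $\omega'$ preserves the joint law. Call the new pair $(\tilde\omega,\tilde\omega')$, and note that $K_{\tilde\omega}(A)=K$. Add each animal of $\tilde\omega'$ to $\tilde\omega$ independently with probability $\delta$. The result $\hat\omega$ is Poisson with intensity $(1+\delta)\mu$.

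Suppose that $K_{\omega'}(K)$ meets $B$. If $K$ itself meets $B$, then $A\leftrightarrow B$ in $\hat\omega$. Otherwise, take a shortest chain in $\omega'$ from $K$ to $B$. Only its first animal meets $K$, so this one belongs to $\tilde\omega'$, and all the others belong to $\tilde\omega$. With conditional probability at least $\delta$, the whole chain is in $\hat\omega$. This proves \eqref{e.merge}.

Now condition on all the layers except $j$ and $j+1$. Apply \eqref{e.merge} with $A$ the set reached through the first $j-1$ layers, and $B$ the set of vertices from which the layers $j+2,\dots,n$ lead to a given $y$. Average, and sum over $y$.
\end{proof}

\begin{proposition}[Resampling costs a constant per step]\label{p.layers}
For every intensity $\mu$ and every $n=2^m$, we have $\chi(8\mu)\ge4^{-n}\chi^{[n]}(\mu)$.
\end{proposition}

\begin{proof}
We may assume that $\chi(8\mu)<\infty$. In round $k=1,\dots,m$, merge the current layers in $2^{m-k}$ consecutive pairs, using $\delta=2^{-k}$. All intensities stay below $\prod_k(1+2^{-k})\,\mu\le e\mu$. The product of the factors $\delta$ is $\prod_{k\le m}2^{-k2^{m-k}}\ge4^{-n}$, because $\sum_{k\ge1}k2^{-k}=2$.
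\end{proof}

\section{First and second moment bounds on routes}\label{s.moments}

In this section we prove Theorem~\ref{t.main}. Suppose that \eqref{e.B} holds but $\lambda_c>0$; in particular, $m_1<\infty$. Fix $r$ with
\[
\sigma:=\rho^r\le2^{-14},
\]
and take $\veps$ and $\mu_R$ from Lemma~\ref{l.reduce}. We will find an $R$ with $\chi(8\mu_R)=\infty$.

\subsection{Gates and routes}

Put $q_0:=\veps/(r+1)$. By \eqref{e.B}, we can choose numbers $q_k\in[1,\max\{1,\veps m_2^{R_k}\}]$ for $k\ge1$, all but finitely many equal to $1$, such that
\begin{equation}\label{e.q}
\prod_{k\ge0}q_k^{2^{-k-1}}=32 .
\end{equation}
Let $R$ be the largest $R_k$ with $q_k>1$.

A \textbf{gate} is a pair $g=(g^-,g^+)$ of finite sets, its entrance and its exit. Define invariant measures $\kappa_k$ on gates as follows.
\begin{itemize}
\item $\kappa_0$ gives mass $q_0P^r(x,y)$ to $(\{x\},\{y\})$.
\item If $k\ge1$ and $q_k>1$, then $\kappa_k$ gives mass $q_k\bar\nu^{R_k}(H)/m_2^{R_k}\le\veps\bar\nu^R(H)$ to $(H,H)$.
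\item If $k\ge1$ and $q_k=1$, then $\kappa_k$ gives mass $1$ to each $(\{x\},\{x\})$.
\end{itemize}
A Poisson process of gates with intensity $\kappa_k$ can be coupled with a layer $\omega$ of intensity $\mu_R$ so that
\begin{equation}\label{e.couple}
g^+\subset K_\omega(x)\quad\text{for every gate $g$ of the process and every }x\in g^-.
\end{equation}
This is clear for $k\ge1$. For $k=0$, start a Poisson($q_0$) number of $r$-step random walks at each vertex. Their pairs of endpoints have intensity $\kappa_0$, and their traces have intensity at most $(r+1)q_0\beta_r=\veps\beta_r$.

Define the invariant kernels
\[
T_k(x,y):=\sum_g\kappa_k(g)\,\ind[x\in g^-,\,y\in g^+],\qquad
S_k(x,y):=\frac1{q_k}\sum_g\kappa_k(g)\,|g^+|\,\ind[x,y\in g^-].
\]
Neither changes if we interchange $g^-$ and $g^+$. By \eqref{e.bias}, the symmetric kernel $T_k$ has row sums $q_k$. For $k\ge1$ its entries are at most $1$, since $\veps m_1\le1$. Therefore,
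\begin{equation}\label{e.T}
\|T_0\|=\sigma q_0;\qquad \|T_k\|\le q_k,\quad \|T_k\|_2^2\le q_k,\quad q_k\le R_k\quad(k\ge1).
\end{equation}
The kernel $S_k$ is positive semidefinite, with diagonal entries $1$ and row sums at most $R_k$. Hence
\begin{equation}\label{e.S}
\|S_k^{1/2}\|_2=1,\qquad \|S_k^{1/2}\|^2\le R_k .
\end{equation}

Let $n=2^m$, with $m$ so large that $q_k=1$ for all $k\ge m$. Let $v(i)$ be the exponent of $2$ in $i$, with $v(0):=\infty$. For $0<i<n$, the subscript $[i]$ stands for $v(i)$; for example, $q_{[i]}=q_{v(i)}$. Let $S_{[0]}$ and $S_{[n]}$ be the identity.

A \textbf{route} to $y$ is a sequence $\gamma=(z_0,g_1,z_1,\dots,g_{n-1},z_{n-1})$ such that $z_0=o$, $z_{n-1}=y$, and
\[
\kappa_{[i]}(g_i)>0,\qquad z_{i-1}\in g_i^-,\qquad z_i\in g_i^+\qquad(0<i<n).
\]
Its weight is $w(\gamma):=\prod_i\kappa_{[i]}(g_i)$. For each $k<m$, exactly $n2^{-k-1}$ indices $0<i<n$ have $v(i)=k$. By \eqref{e.q}, the total weight of all routes is thus $\prod_iq_{[i]}=32^n$.

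Let $\mathbf E$ denote expectation over a route with law $32^{-n}w$. Such a route is a Markov chain: given $z_{i-1}=x$, the pair $(g_i,z_i)$ equals $(g,z)$ with probability $\kappa_{[i]}(g)\ind[x\in g^-,z\in g^+]/q_{[i]}$.

\subsection{The weight of detours}

Given a route, put $g_0^+:=\{o\}$ and $g_n^-:=\{z_{n-1}\}$. For $0\le i<j\le n$, let
\[
W_{ij}:=\big\langle\ind_{g_i^+},\,T_{[i+1]}\cdots T_{[j-1]}\,\ind_{g_j^-}\big\rangle
\]
be the total weight of all ways to get from $g_i$ to $g_j$. Gates with odd indices consist of singletons, so $W_{i,i+1}=|g_i^+\cap g_{i+1}^-|=1$.

\begin{lemma}[Detours are rare]\label{l.detour}
If there are exactly $t\ge1$ odd integers strictly between $i$ and $j$, then $\mathbf E\,W_{ij}\le4^{-t}$.
\end{lemma}

\begin{proof}
Let $T:=T_{[i+1]}\cdots T_{[j-1]}$ and $q:=q_{[i+1]}\cdots q_{[j-1]}$. Given the route up to $z_i$, the vertex $z_{j-1}$ has law $T(z_i,\cdot)/q$. Given the route up to $z_{j-1}$, a vertex $b$ lies in $g_j^-$ with probability $S_{[j]}(z_{j-1},b)$. Hence the conditional expectation of $W_{ij}$, given the route up to $z_i$, is
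\[
\sum_{a\in g_i^+}X(z_i,a),\qquad\text{where }X:=q^{-1}\,TS_{[j]}T^*.
\]
For $i\ge1$, apply the MTP to
\[
f(x,z):=\frac1{q_{[i]}}\sum_g\kappa_{[i]}(g)\,\ind[x\in g^-,z\in g^+]\sum_{a\in g^+}X(z,a).
\]
This gives $\mathbf E\,W_{ij}=\sum_zf(o,z)=\sum_xf(x,o)=\sum_aS_{[i]}(o,a)X(o,a)$. The last expression is also correct for $i=0$. Thus
\begin{equation}\label{e.EW}
\mathbf E\,W_{ij}=\tr(XS_{[i]})=q^{-1}\big\|S_{[i]}^{1/2}\,T_{[i+1]}\cdots T_{[j-1]}\,S_{[j]}^{1/2}\big\|_2^2 .
\end{equation}

Put $\ell:=j-i$, so that $\ell\le2t+2\le4t$. Choose $h\in[i,j]$ with $v(h)$ maximal; this $h$ is even. For every other $l\in[i,j]$, the number $2^{v(l)}$ divides $h-l$. Hence $2^{v(l)}\le\ell$ and $R_{v(l)}\le2^\ell$. We estimate \eqref{e.EW} by \eqref{e.HS}, using $\|\cdot\|_2$ for the factor with index $h$ and the operator norm for all other factors. Whether or not $h$ is an endpoint of $[i,j]$, \eqref{e.T} and \eqref{e.S} yield
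\[
\mathbf E\,W_{ij}\le2^{2\ell}\,\sigma^{2t}\prod_{i<l<j,\ l\ne h}q_{[l]} .
\]
Note that the possibly huge factor belonging to $h$ has disappeared.

The integers $l$ with $v(l)=k$ are spaced $2^{k+1}$ apart, so at most $(\ell-2)2^{-k-1}+1\le t2^{-k}+1$ of them lie strictly between $i$ and $j$. Since $1\le q_k\le R_k$ for $k\ge1$, \eqref{e.q} gives
\[
\prod_{i<l<j,\ l\ne h}q_{[l]}\le q_0^t\prod_{k\ge1:\,2^k\le\ell}q_k^{t2^{-k}+1}\le32^{2t}\prod_{k\ge1:\,2^k\le\ell}R_k\le2^{10t+2\ell}.
\]
Altogether, $\mathbf E\,W_{ij}\le2^{10t+4\ell}\sigma^{2t}\le(2^{26}\sigma^2)^t\le4^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For $0<i<n$, let $\xi_i$ be independent Poisson processes of gates with intensities $\kappa_{[i]}$. Write $\xi_i(g)$ for the number of copies of $g$, and let
\[
Z_y(\xi):=\sum_{\gamma\text{ a route to }y}\ \prod_i\xi_i(g_i).
\]
By \eqref{e.couple}, we have $\chi^{[n]}(\mu_R)\ge\sum_y\P(Z_y>0)$. Let $\xi+\gamma$ be obtained by adding one copy of $g_i$ to each $\xi_i$. A size-biased Poisson variable is the same Poisson variable plus one. Together with Jensen's inequality, this gives
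\begin{equation}\label{e.palm}
\P(Z_y>0)=\sum_{\gamma\text{ to }y}w(\gamma)\,\E\frac1{Z_y(\xi+\gamma)}\ge\sum_{\gamma\text{ to }y}\frac{w(\gamma)}{\Delta(\gamma)},\qquad \Delta(\gamma):=\E Z_y(\xi+\gamma).
\end{equation}
We have $\Delta(\gamma)=\sum_{\gamma'\text{ to }y}\prod_i\big(\kappa_{[i]}(g_i')+\ind[g_i'=g_i]\big)$. Expanding the product according to the indices at which the indicator is chosen,
\[
\Delta(\gamma)=\sum_{0=i_0<i_1<\dots<i_s=n}W_{i_0i_1}\cdots W_{i_{s-1}i_s}\le\prod_{i=0}^{n-2}\ \prod_{j=i+2}^n(1+W_{ij}).
\]

Fix $i$. If $j\ge i+2$ and no odd integer lies strictly between $i$ and $j$, then $i$ is odd and $j=i+2$. In that case, $W_{ij}=T_{[i+1]}(z_i,z_{i+1})\le1$. Each value $t\ge1$ in Lemma~\ref{l.detour} occurs for at most two indices $j$. Therefore,
\[
\mathbf E\log\Delta\le n\Big(\log2+2\sum_{t\ge1}4^{-t}\Big)\le n\log4 .
\]
Summing \eqref{e.palm} over $y$ and using Jensen's inequality again,
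\[
\chi^{[n]}(\mu_R)\ge32^n\,\mathbf E[1/\Delta]\ge32^n\exp(-\mathbf E\log\Delta)\ge8^n .
\]
Proposition~\ref{p.layers} now gives $\chi(8\mu_R)\ge2^n$ for arbitrarily large $n$, contradicting Lemma~\ref{l.reduce}.
\end{proof}

\section{A subcritical phase for segments}\label{s.segments}

In this section we prove Theorem~\ref{t.segments}. The length of a segment is its number of vertices. Let $L$ be the random length and $\eta$ its law. Each segment $I$ parallel to $\Z$ is present independently, with probability at most $\lambda\eta(|I|)$.

\subsection{Some preparation}

As \eqref{e.B} fails, $m_2^{R_{k+1}}\le R_k^{o(1)}$. Hence, for every $\veps\in(0,1)$,
\begin{equation}\label{e.moments}
\E L^{2-\veps}\le R_1^2+\sum_{k\ge1}R_k^{-\veps}\,m_2^{R_{k+1}}<\infty .
\end{equation}
For $x\ge1$, put $M(x):=\E[L\min\{L,x\}]\ge1$. Splitting at $L=R_k^2$ gives $M(R_k)\le m_2^{R_{k+1}}+\E L^{3/2}$. Thus $\sum_k2^{-k}\log M(R_k)<\infty$, that is,
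\begin{equation}\label{e.Mint}
\int_1^\infty s^{-2}\log M(e^s)\,ds<\infty .
\end{equation}

Two segments \emph{touch} if their distance is at most $1$. For $n\ge1$ and segments $I,J$, not necessarily present, let $\cE_n(I,J)$ be the following event: there are distinct present segments $I_1,\dots,I_{n-1}$, each of length at most $\min\{|I|,|J|\}$, such that consecutive terms of $I,I_1,\dots,I_{n-1},J$ touch. For any $I$ of length $\ell$, put
\[
b_n(\ell,\ell'):=\sum_{J:\,|J|=\ell'}\P\big(\cE_n(I,J)\big),\qquad u_n:=\sup_{\ell,\ell'}\frac{b_n(\ell,\ell')}{\ell\ell'} .
\]

Let $d$ be the degree of $G_0$, and $D:=3(d+1)$. If $\cE_n(I,J)$ is possible, then $J$ lies in one of at most $(d+1)^n$ copies of $\Z$. In each of them, it has at most $\ell+\ell'+2(n-1)\min\{\ell,\ell'\}+1\le3^n\max\{\ell,\ell'\}$ possible positions. Hence $u_n\le D^n$, and
\begin{equation}\label{e.b}
b_n(k,\ell),\ b_n(\ell,k)\ \le\ \ell\,\min\{ku_n,D^n\}\qquad\text{for }k\le\ell .
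\end{equation}

\subsection{Exponential decay}

\begin{lemma}\label{l.decay}
There is a constant $C<\infty$ such that $u_n\le C(4D)^{-n}$ for all $n\ge1$ and all $\lambda\le1/(4C)$.
\end{lemma}

\begin{proof}
For $n\ge2$, split $I_1,\dots,I_{n-1}$ at a longest term $I_i$. The events $\{I_i\text{ is present}\}$, $\cE_i(I,I_i)$ and $\cE_{n-i}(I_i,J)$ occur disjointly. By the BK inequality,
\[
b_n(\ell,\ell')\le\lambda\sum_{i=1}^{n-1}\ \sum_{k\le\min\{\ell,\ell'\}}\eta(k)\,b_i(\ell,k)\,b_{n-i}(k,\ell').
\]
Inserting \eqref{e.b} and using the symmetry between $i$ and $n-i$, we get
\begin{equation}\label{e.rec}
u_n\le2\lambda\sum_{1\le i\le n/2}u_{n-i}\,\E\big[L\min\{Lu_i,D^i\}\big].
\end{equation}

For a parameter $\alpha\ge1$, define the nonnegative increasing functions
\[
\psi(i):=\log\big(i^2M(e^{2\alpha i})\big),\qquad \Phi(n):=2\sum_{1\le k<n}\frac{\psi(k)}{k^2}.
\]
We have $\sum_kk^{-2}\log M(e^{2\alpha k})\le4\alpha\int_{2\alpha}^\infty s^{-2}\log M(e^s)\,ds$. So \eqref{e.Mint} implies that $\Phi(\infty)=o(\alpha)$ as $\alpha\to\infty$. Fix $\alpha$ with $\alpha-\Phi(\infty)\ge\log(4D)$, and put
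\[
C:=De^\alpha,\qquad s_n:=C\exp\big(-\alpha n+n\Phi(n)\big)\le C(4D)^{-n}.
\]
For $i\le n/2$,
\[
n\Phi(n)-i\Phi(i)-(n-i)\Phi(n-i)\ge i\big(\Phi(2i)-\Phi(i)\big)\ge\psi(i),
\]
and hence $s_is_{n-i}\le Cs_ne^{-\psi(i)}$. Also, $D^i/s_i\le e^{2\alpha i}$.

We prove $u_n\le s_n$ by induction, starting from $u_1\le D=s_1$. For $n\ge2$, \eqref{e.rec} gives
\[
u_n\le2\lambda\sum_{i\le n/2}s_{n-i}\,s_i\,M(e^{2\alpha i})\le2\lambda Cs_n\sum_{i\ge1}i^{-2}\le s_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.segments}]
Let $\lambda\le1/(4C)$. Bound the minimum in \eqref{e.b} by the geometric mean. Lemma~\ref{l.decay} then gives $\sum_nb_n(k,\ell)\le\sqrt{Ck}\,\ell$ for $k\le\ell$.

Since $\E L<\infty$, every segment touches only finitely many present ones. So an infinite cluster contains an infinite sequence of distinct present segments in which consecutive terms touch. Call a term a \emph{record} if it is at least as long as all earlier terms. After deleting finitely many initial terms, we may assume that there are infinitely many records $J_0,J_1,\dots$. Indeed, this is automatic if the lengths are unbounded. Otherwise, we start at a term that attains their limit superior and is never exceeded later.

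The terms between $J_{t-1}$ and $J_t$ witness one of the events $\cE_n(J_{t-1},J_t)$. By the BK inequality, the probability that such a sequence starts from a given $J_0$ of length $\ell_0$ is, for every $m$, at most
\[
\sum_{\ell_0\le\ell_1\le\dots\le\ell_m}\ \prod_{t=1}^m\lambda\eta(\ell_t)\sqrt{C\ell_{t-1}}\;\ell_t\le\sqrt{\ell_0}\,\big(\lambda\sqrt C\,\E L^{3/2}\big)^m .
\]
For small $\lambda$, this tends to $0$ by \eqref{e.moments}. There are countably many choices of $J_0$, so almost surely there is no infinite cluster.
\end{proof}

\section{The graphs on which the second moment decides}\label{s.char}

\subsection{Large product sets imply percolation}

We first extend condition (b) from one animal to two independent ones.

\begin{lemma}[Gluing]\label{l.glue}
Suppose that $G$ is nonamenable and that \textup{(b)} holds with constants $r_0$ and $c$. There is an $r\ge1$ such that, for any two i.i.d.\ random animals $K$ and $K'$,
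\[
\E\,\cN_r(K,K')\ge\tfrac c4\,(\E|K|)^2 .
\]
\end{lemma}

\begin{proof}
Fix $s$ with $\rho^s\le1/2$, and let $r:=r_0+2s$. We claim that, for finite nonempty $U,A\subset V$, there is a $g\in\Gamma$ with $\dist(U,gA)\le s$ and $|gA\cap U|\le|A|/2$. Fix $a\in A$. Let $x$ be the endpoint of an $s$-step random walk from a uniform point of $U$, and sample $g$ from $\haar$ restricted to $\{g:ga=x\}$. For $a'\in A$, the kernel $Q(y,z):=\haar\{g:ga=y,\ ga'=z\}$ is doubly stochastic. Hence
\[
\P(ga'\in U)=|U|^{-1}\langle\ind_U,P^sQ\ind_U\rangle\le\rho^s\le1/2,
\]
and the claim follows by summing over $a'$.

Given animals $K_1,\dots,K_n$, use the claim to place translates of them one after the other, with $U$ the union of those already placed. The $s$-neighbourhood $A$ of the final union is connected, and $|A|\ge\frac12\sum_i|K_i|$. By (b) and \eqref{e.Ntrivial},
\[
\frac c4\Big(\sum_i|K_i|\Big)^2\le\cN_{r_0}(A,A)\le\sum_{i,j}\cN_r(K_i,K_j).
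\]
If $|K|$ is bounded, take the $K_i$ to be i.i.d.\ copies of $K$, take expectations, divide by $n^2$, and let $n\to\infty$. In general, apply this to $K$ conditioned on $|K|\le t$, and let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.char}, \textup{(b)} implies \textup{(a)}]
Suppose that $\lambda_c>0$, so that $m_1<\infty$. We show that $m_2<\infty$. Take $r$ from Lemma~\ref{l.glue}, and then $\veps$ and $\mu:=\mu_R$ from Lemma~\ref{l.reduce}.

Consider three layers of intensity $t\mu$, where $1\le t\le8$. Suppose that $K_{\omega_1}(o)$ and $K_{\omega_3}(y)$ are within distance $r$. A given geodesic between them is an animal of $\omega_2$ with probability at least $1-e^{-\veps}\ge\veps/2$, and in that case the three layers lead from $o$ to $y$. If $go=y$, then $K_{\omega_3}(y)$ has the law of $gK_{\omega_3}(o)$. Summing over $y$ therefore gives
\[
\chi^{[3]}(t\mu)\ge\frac\veps2\,\E\,\cN_r\big(K_{\omega_1}(o),K_{\omega_3}(o)\big)\ge\frac{c\veps}8\,\chi(t\mu)^2 .
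\]
Let $\delta\in(0,1]$ satisfy $(1+\delta)^2t\le8$. Merge the first two layers, raise the intensity of the third to $(1+\delta)t\mu$, and merge again. By Lemma~\ref{l.merge},
\[
\chi\big((1+\delta)^2t\mu\big)\ge\delta^2\,\frac{c\veps}8\,\chi(t\mu)^2 .
\]

Put $t_k:=\prod_{j=1}^k(1+2^{-j})^2\le e^2<8$ and $x_k:=\frac{c\veps}8\chi(t_k\mu)$. Then $x_k\ge4^{-k}x_{k-1}^2$, and so $x_k\ge(x_0/16)^{2^k}$. The sequence $(x_k)$ is bounded by Lemma~\ref{l.reduce}, hence $x_0\le16$. On the other hand, $\veps m_1\le1$ and \eqref{e.bias} give
\[
\chi(\mu_R)\ge\sum_y\Big(1-\exp\big(-\veps\bar\nu^R\{H:o,y\in H\}\big)\Big)\ge\frac\veps2\,m_2^R .
\]
Thus $m_2^R\le256/(c\veps^2)$ for every $R$.
\end{proof}

\subsection{Small product sets give a subcritical zoo}

\begin{proof}[Proof of Theorem~\ref{t.char}, \textup{(a)} implies \textup{(b)}]
Assume that (b) fails, and let $d$ be the degree of $G$. For an animal $A$, let $\overline A$ be its $1$-neighbourhood, and let $[A]$ be the image of $\haar$ under $g\mapsto gA$. This is an intensity with $[A]\{H:o\in H\}=|A|$. We will choose animals $A_k\ni o$ such that the intensities
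\[
\zeta_0:=0,\qquad\zeta_k:=\zeta_{k-1}+|A_k|^{-2}\,[\overline{A_k}]
\]
all have finite susceptibility.

Suppose that $\chi:=\chi(\zeta_{k-1})<\infty$. Choose $r$ with
\[
\sum_{y\notin\ball(o,r)}\P_{\zeta_{k-1}}(o\leftrightarrow y)\le\frac1{4(d+1)^2},
\]
and then $A=A_k\ni o$ with $\cN_{r+2}(A,A)\le2^{-k-1}\chi^{-1}|A|^2$. By \eqref{e.Ntrivial}, $|A|\ge2^{k+1}\chi$. Call the animals of intensity $\zeta_{k-1}$ \emph{old} and the added ones \emph{new}. The expected number of new animals that meet the old cluster of $o$ is at most
\begin{equation}\label{e.ak}
a_k:=\chi\,|\overline A|\,|A|^{-2}\le(d+1)2^{-k-1}.
\end{equation}
Separating the translates within distance $r$ of $\overline A$ from the others, we also have
\[
|A|^{-2}\int\P_{\zeta_{k-1}}\big(\overline A\leftrightarrow g\overline A\big)\,d\haar(g)\le|A|^{-2}\Big(\cN_{r+2}(A,A)+\frac{|\overline A|^2}{4(d+1)^2}\Big)\le\frac12 .
\]
The new animals of a shortest chain cut it into disjoint, possibly empty, chains of old animals. Summing over the number $n$ of new animals, the BK inequality yields
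\[
\chi(\zeta_k)\le\chi+\sum_{n\ge1}a_k\,2^{-(n-1)}\,|\overline A|\,\chi<\infty .
\]
This completes the induction.

Realize all the $\zeta_k$ together by adding independent Poisson processes. The cluster of $o$ is finite at each stage. By \eqref{e.ak} and the Borel--Cantelli lemma, it changes at only finitely many stages. Since chains are finite, the cluster of $o$ in the union of all the processes is almost surely finite.

Let $\lambda:=\sum_k|A_k|^{-2}<\infty$. Let $\nu$ pick $A_k$ with probability $|A_k|^{-2}/\lambda$, and then apply a Haar-random element of $\Gamma_o$. Then $m_2=\infty$ and $\lambda\bar\nu=\sum_k|A_k|^{-2}[A_k]$. The $1$-neighbourhoods of the animals of this zoo form the process just considered. So the component of $o$ in $\cS_\nu^\lambda$ is almost surely finite, and $\lambda_c\ge\lambda>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.balls}]
The last proof did not use nonamenability, so it suffices to show that (b) fails along balls. Write $v_n:=|\ball(o,n)|$. For $A=\ball(o,n)$, we have $\cN_r(A,A)=v_{2n+r}\le v_rv_{2n}$. If (b) held for all balls, then $c':=c/v_r$ would satisfy $(c'v_n)^2\le c'v_{2n}$ for all $n$. Iterating gives $c'v_n\le\mathrm{gr}^n$, a contradiction. For $\tree_3\times\tree_3$, we have $v_n\asymp n2^n$.
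\end{proof}

\subsection{Product sets in negative curvature}

Let $(X,d_X)$ be a geodesic hyperbolic space with a base point $*$, and write $|x|:=d_X(*,x)$. Hyperbolicity means that the Gromov product $(x|y)_z:=\frac12\big(d_X(x,z)+d_X(y,z)-d_X(x,y)\big)$ satisfies, for some $\delta\ge0$ and all points,
\begin{equation}\label{e.hyp}
(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\delta .
\end{equation}
Write $x\prec_cy$ if $(*|y)_x\le c$, or equivalently, if $(x|y)_*\ge|x|-c$. This says that $x$ is roughly on the way from $*$ to $y$. We need three standard facts.
\begin{enumerate}
\item[(H1)] If $|x|\le|x'|$, $x\prec_cy$ and $x'\prec_cy$, then $x\prec_{c+\delta}x'$, and so $d_X(x,x')\le|x'|-|x|+2c+2\delta$.
\item[(H2)] If $|x|\le|x'|$ and $x\prec_cx'\prec_cy$, then $x\prec_{c+\delta}y$.
\item[(H3)] Let $x_0,\dots,x_m$ satisfy $(x_{j-1}|x_{j+1})_{x_j}\le c$ for $0<j<m$, and $d_X(x_j,x_{j+1})>2c+3\delta$ for $0<j<m-1$. Then $(x_i|x_l)_{x_j}\le c+2\delta$ whenever $i<j<l$.
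\end{enumerate}
The first two are instances of \eqref{e.hyp}. For (H3), induction on $j$ using \eqref{e.hyp} gives $(x_i|x_{j+1})_{x_j}\le c+\delta$ for $i<j$, together with $(x_i|x_{j-1})_{x_j}>c+2\delta$ for $i<j-1$. By symmetry, $(x_l|x_{j+1})_{x_j}>c+2\delta$ for $l>j+1$. One more use of \eqref{e.hyp} gives the claim.

Two loxodromic isometries are \emph{independent} if their four fixed points at infinity are distinct.

\begin{proposition}[Product sets are large]\label{p.product}
Let $\Gamma$ act isometrically on $X$, with $\Gamma_o$ fixing $*$. Suppose that $\Gamma$ contains independent loxodromic elements $u,v$ such that, for $s\in\{u,v\}$, every $C$ and all large enough $k$,
\begin{equation}\label{e.WPD}
\big\{go:\ g\in\Gamma,\ d_X(*,g*)\le C,\ d_X(s^k*,gs^k*)\le C\big\}\quad\text{is a finite subset of }V.
\end{equation}
Then there is an $r$ such that $\cN_r(A,B)\ge|A||B|/4$ for all finite $A,B\subset V$.
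\end{proposition}

\begin{proof}
We write $g$ also for the point $g*\in X$. By independence, there is a $c_0$ such that $(x^m|y^m)_*\le c_0-\delta$ for all $m\ge1$ and all distinct $x,y\in\{u^{\pm1},v^{\pm1}\}$. Put $c_j:=c_0+j\delta$. Replacing $u,v$ by high powers, we may assume that $|u|,|v|>3c_5$. Fix $k\ge1$ such that both sets \eqref{e.WPD}, with $C:=1+4c_7$, are finite, and let $N$ bound their sizes. Fix $n$ so large that
\begin{equation}\label{e.n}
2^n\ge2N(\ell+1),\qquad\text{where }\ell:=(k+n+1)\max\{|u|,|v|\}.
\end{equation}

\emph{Step 1: alignment.} By \eqref{e.hyp}, for each $g\in\Gamma$ there are $s,t\in\{u,v\}$ with $(g^{-1}|s)_*\le c_0$ and $(t^{-1}|g)_*\le c_0$. For each vertex of $A$, choose one element of $\Gamma$ that takes $o$ to it. Let $\mathsf A$ consist of at least $|A|/2$ of these elements that share the same $s$. The set $\{g:o\in gB\}$ has measure $|B|$. Let $\mathsf B$ be a subset of it, of measure at least $|B|/2$, whose elements share the same $t$.

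Let $F$ be the set of the $2^n$ words $s^kwt$ with $w\in\{u,v\}^n$. Let $r$ bound $\dist(o,fo)$ for all such words $f$ and all four choices of $(s,t)$. Then $r$ does not depend on $A$ or $B$, and
\[
\cN_r(A,B)\ge\haar(\mathsf AF\mathsf B).
\]
The \emph{track} of a pair $(a,f)\in\mathsf A\times F$ is the sequence $a,as,\dots,af$, obtained by appending the letters of $f$ one at a time. For $b\in\mathsf B$, fact (H3) applies with $c=c_0$ to the track preceded by $*$ and followed by $afb$. So $x\prec_{c_2}y$ whenever $x$ is on the track and $y$ is a later term of this sequence. In particular, $|x|$ strictly increases along the track.

\emph{Step 2: few pairs point the same way.} Say that $(a,f)$ \emph{points to} $y\in X$ if $af\prec_{c_5}y$. By (H2), every $x$ on the track then satisfies $x\prec_{c_6}y$. For consecutive terms $x,xe$ of the track, it follows that
\begin{equation}\label{e.forward}
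(xe|y)_x\ge\tfrac12\big(|e|+|xe|-|x|\big)-c_6\ge|e|-c_2-c_6>c_1 .
\end{equation}
Take $x=a$ here, and recall that $(*|as)_a\le c_0$. Then \eqref{e.hyp} shows that
\begin{equation}\label{e.improve}
(a,f)\text{ points to }y\quad\Longrightarrow\quad a\prec_{c_1}y .
\end{equation}

For a given $a$, at most one pair $(a,f)$ points to $y$. Indeed, at the point where two tracks separate, \eqref{e.forward} and \eqref{e.hyp} would give $(u|v)_*>c_0$. Next, suppose that $(a,f)$ and $(a',f')$ point to $y$, with $\big||a|-|a'|\big|\le1$. Then $\big||as^k|-|a's^k|\big|\le1+2c_2$. By (H1), both $d_X(a,a')$ and $d_X(as^k,a's^k)$ are at most $C$. Applying \eqref{e.WPD} to $a^{-1}a'$ leaves at most $N$ possibilities for $a'$, given $a$.

Call a family of pairs \emph{flat} if no two members $(a_1,f_1)$, $(a_2,f_2)$ satisfy $|a_2|\ge|a_1f_1|$. The values $|a|$ in a flat family lie in an interval of length $\ell$. Hence
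\begin{equation}\label{e.flat}
\text{a flat family of pairs pointing to the same $y$ has at most $N(\ell+1)$ members.}
\end{equation}

\emph{Step 3: at most half of the pairs are blocked.} Call $(a,f)$ \emph{blocked} if there is an $a'\in\mathsf A$ with $|a'|\ge|af|$ and $af\prec_{c_3}a'$. For each blocked pair, fix such an $a'$. Then choose $a''\in\mathsf A$ with $|a''|$ minimal subject to $|a''|\ge|af|$ and $a''\prec_{c_1}a'$; note that $a'$ itself qualifies. By (H1), $af\prec_{c_4}a''$, so the pair points to $a''$.

The blocked pairs with a given $a''$ form a flat family. To see this, suppose that two of them satisfy $|a_2|\ge|a_1f_1|$. From $a_2f_2\prec_{c_4}a''\prec_{c_1}a_1'$ and (H2), the pair $(a_2,f_2)$ points to $a_1'$. So $a_2\prec_{c_1}a_1'$ by \eqref{e.improve}. As $|a_1f_1|\le|a_2|<|a_2f_2|\le|a''|$, this contradicts the choice of $a''$ for the first pair.

By \eqref{e.flat}, at most $N(\ell+1)|\mathsf A|$ pairs are blocked. By \eqref{e.n}, at least $N(\ell+1)|\mathsf A|$ pairs are unblocked.

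\emph{Step 4: counting.} Fix $g\in\Gamma$. The unblocked pairs with $g\in af\mathsf B$ satisfy $a\prec_{c_2}g$ and $af\prec_{c_2}g$. Thus they point to $g$. They also form a flat family, since $|a_2|\ge|a_1f_1|$ and (H1) would make $(a_1,f_1)$ blocked. By \eqref{e.flat}, the sets $af\mathsf B$ belonging to unblocked pairs cover each $g$ at most $N(\ell+1)$ times. Therefore,
\[
\haar(\mathsf AF\mathsf B)\ge|\mathsf A|\,\haar(\mathsf B)\ge|A||B|/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hyp}]
Since $m_2<\infty$ implies $\lambda_c>0$, by Theorem~\ref{t.char} it suffices to check the assumptions of Proposition~\ref{p.product}.

(i) The group has an acylindrical action on a hyperbolic space with independent loxodromic elements \cite[Theorem 1.1]{Osin}. Acylindricity means that, for each $C$, only boundedly many elements move two sufficiently distant points by at most $C$. This gives \eqref{e.WPD}.

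For the other two cases we use Gromov's classification, see \cite[Section 3]{CCMT}: a cobounded action on an unbounded hyperbolic space has two independent loxodromic elements, unless it preserves a point or a pair of points at infinity.

(ii) Take $X=G$ and $*=o$. Then \eqref{e.WPD} holds by local finiteness. If $\Gamma$ preserved a point or a pair of points at infinity, it would be amenable \cite[Section 3]{CCMT}. A graph with a transitive amenable unimodular closed group of automorphisms is amenable \cite{SW}, so this is excluded.

(iii) The blocks of $G$ are its bridges and its maximal $2$-connected subgraphs. Let $X$ be the tree that joins each vertex of $G$ to the blocks containing it, and let $*=o$. Every vertex of $G$ is a cut vertex, so $X$ has no leaves. Suppose that $g$ moves both ends of a long enough geodesic of $X$ by at most $C$. Then it maps a fixed $z\in V$ near the middle to one of the finitely many $z'\in V$ on that geodesic. Since $\dist(go,z')=\dist(o,z)$, we obtain \eqref{e.WPD}.

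If $\Gamma$ fixes an end of $X$, define the parent of $x\in V$ to be the next vertex of $V$ towards that end. By the MTP, each vertex has exactly one child, which forces $G=\Z$. If $\Gamma$ preserves a pair of ends, then by transitivity the line between them contains all of $V$, and again $G=\Z$. Both cases contradict nonamenability.
\end{proof}

\end{document}
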